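\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Short Proof That Gaussians Rarely Extremize]
{A Short Proof That Gaussians Rarely Extremize Adjoint Fourier Restriction Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $d\ge2$ and $n=d-1$. Identify functions on the paraboloid
$\{(y,|y|^2/2):y\in\R^n\}\subset\R^d$ with functions on $\R^n$, and give the
paraboloid the measure $d\sigma=dy$. The adjoint restriction operator is then
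\[
Ef(x,t)=\widehat{f\sigma}(x,t)=\int_{\R^n}e^{-ix\cdot y}e^{-it|y|^2/2}f(y)\,dy,
\qquad (x,t)\in\R^n\times\R .
\]
The restriction conjecture concerns the inequalities
\begin{equation}\label{restriction}
\norm{Ef}_{L^q(\R^d)}\le C\norm f_p,
\qquad \frac1q=\frac{d-1}{d+1}\Big(1-\frac1p\Big),
\qquad 1<p<\frac{2d}{d-1}.
\end{equation}
For $p=2$ one also has the Strichartz inequalities \cite{Str,KT}
\begin{equation}\label{strichartz}
\norm{Ef}_{L^r_tL^q_x}\le C\norm f_2,
\qquad \frac2r+\frac nq=\frac n2,\qquad 2\le q,r<\infty,
\end{equation}
where $\norm u_{L^r_tL^q_x}^r=\int_\R\norm{u_t}_q^r\,dt$ and $u_t=u(\cdot,t)$.
Pairs $(r,q)$ as in \eqref{strichartz} are called admissible. The admissible
pair with $r=q$ gives the case $p=2$ of \eqref{restriction}.

A radial Gaussian is a function $c\exp(-z|y|^2+v\cdot y)$ with
$c\in\C\setminus\{0\}$, $\Re z>0$ and $v\in\C^n$. Foschi \cite{Fo} and
Hundertmark and Zharnitsky \cite{HZ} showed that these extremize
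\eqref{restriction} when $p=2$ and $d\in\{2,3\}$. For other exponents, the first
question is whether they are critical points of
\[
Q(f)=\frac{\norm{Ef}_{L^r_tL^q_x}}{\norm f_p},
\]
where $r=q$ for \eqref{restriction} and $p=2$ for \eqref{strichartz}. We call
$f$ a critical point if, for every direction $g$,
\[
Q(f+\eps g)=Q(f)+o(|\eps|)\qquad\text{as }\eps\to0\text{ in }\C .
\]
Directions range over $L^p$ when the inequality is known to hold, and over the
Schwartz class otherwise. Replacing $Q$ by a positive power of $Q$, as is done
in \cite{CQ}, leaves the critical points unchanged. Our purpose is to give a
short proof of the following result.

\begin{theorem}[Christ and Quilodr\'an \cite{CQ}]\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For $1<p<2d/(d-1)$, a radial Gaussian is a critical point for
\eqref{restriction} if and only if $p=2$.
\item[(b)] For every admissible pair $(r,q)$, every radial Gaussian is a
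critical point for \eqref{strichartz}.
\end{enumerate}
\end{theorem}

The proof in \cite{CQ} evaluates the Euler-Lagrange equation pointwise. This
gives an integral over time, which is computed by residues when $p=2$. When
$p\ne2$ it is expanded in a power series, and the coefficients are studied by
integrating around a branch cut. Separate arguments are needed for $p>2$ and for
two subcases of $p<2$. For $p=2$ there is a second proof, through the lens
transform and the eigenfunctions of the harmonic oscillator, due to
Gon\c{c}alves and Negro \cite{GN} for $r=q$ and to Gon\c{c}alves, Negro and
Oliveira e Silva \cite[\S2]{GNO} for mixed norms. We know of no second proof
for $p\neq 2$. Analogous theorems hold for hyperbolic paraboloids \cite{COS},
by a real-variable moment argument that relies on the indefinite signature,
and for cones \cite{NOST}, by means of the Penrose transform.

We keep from \cite{CQ} the plan of integrating in $x$ first and then comparing
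Taylor coefficients. The new step is to test the equation against the
modulations $e^{i\xi\cdot y}f(y)$ of the Gaussian $f$, whose extensions are just
translates of $Ef$. The question then becomes whether the moments of
$(1+it)^{-1}$, with respect to a weight $(1+t^2)^{-\beta}$, form a geometric
sequence. One integration by parts answers this for all exponents at once. No
contour integration, lens transform or eigenfunction expansion is needed. The
only quoted estimate is \eqref{strichartz}, which serves to make the first
variation continuous on $L^2$.

Two of the ingredients are classical. The modulated Gaussians are coherent
states, a form of the generating function of the Hermite functions; see
\cite{Go} for the use of generating functions in sharp Strichartz estimates.
Our moments are instances of Cauchy's beta integral \cite[(5.12.8)]{DLMF}, and
Lemma~\ref{recurrence} is its usual recurrence, whose proof we include.

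\section{The Euler-Lagrange equation}

We treat both parts of the theorem together. From now on $p,q,r\in(1,\infty)$
satisfy
\begin{equation}\label{standing}
\frac2r+\frac nq=n\Big(1-\frac1p\Big),
\qquad
\beta:=\frac{nr}2\Big(\frac12-\frac1q\Big)>\frac12 .
\end{equation}
In particular $q>2$. The first relation gives
$\beta=1+\frac{nr}2(\frac1p-\frac12)$, so
\begin{equation}\label{betaone}
\beta=1\iff p=2 .
\end{equation}
Thus \eqref{standing} holds in part (b). It also holds in part (a), where $r=q$
and $\beta=n(q-2)/4$, because $p<2d/(d-1)$ is equivalent to $q>2+2/n$.

Suppose that $f\in L^p$ and $u=Ef\in L^r_tL^q_x$ vanish nowhere. They determine
probability measures
\[
d\gamma(y)=\frac{|f(y)|^p\,dy}{\norm f_p^p},\qquad
d\nu_t(x)=\frac{|u(x,t)|^q\,dx}{\norm{u_t}_q^q},\qquad
d\mu(t)=\frac{\norm{u_t}_q^r\,dt}{\norm u_{L^r_tL^q_x}^r}.
\]
For $g\in L^p$ with $Eg\in L^r_tL^q_x$, put
\[
\Lambda(g)=\iint\frac{Eg}{u}\,d\nu_t\,d\mu(t)-\int\frac gf\,d\gamma .
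\]
This is complex-linear in $g$, and H\"older's inequality gives
\begin{equation}\label{bounded}
|\Lambda(g)|\le
\frac{\norm{Eg}_{L^r_tL^q_x}}{\norm u_{L^r_tL^q_x}}+\frac{\norm g_p}{\norm f_p}.
\end{equation}

\begin{proposition}\label{EL}
For such $f$ and $g$,
\[
Q(f+\eps g)=Q(f)\big(1+\Re(\eps\Lambda(g))\big)+o(|\eps|).
\]
Hence $f$ is a critical point if and only if $\Lambda(g)=0$ for every
direction $g$.
\end{proposition}

\begin{proof}
Let $v=Eg$ and $|\eps|\le1$. At each point,
\[
|u+\eps v|^q=|u|^q\big(1+q\Re(\eps v/u)\big)+o(|\eps|),
\]
and by the mean value theorem the remainder is at most $2q|\eps|(|u|+|v|)^q$.
Integrate in $x$, using dominated convergence, and raise to the power $r/q$.
For almost every $t$ this gives
\[
\norm{u_t+\eps v_t}_q^r
=\norm{u_t}_q^r\Big(1+r\Re\Big(\eps\int\frac vu\,d\nu_t\Big)\Big)+o(|\eps|).
\]
By the mean value theorem and the triangle and H\"older inequalities, this
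remainder is at most $2r|\eps|(\norm{u_t}_q+\norm{v_t}_q)^r$. So we may
integrate in $t$ in the same way and take $r$-th roots:
\[
\norm{u+\eps v}_{L^r_tL^q_x}
=\norm u_{L^r_tL^q_x}\Big(1+\Re\Big(\eps\iint\frac vu\,d\nu_t\,d\mu\Big)\Big)+o(|\eps|).
\]
The first step, applied to $f,g,p$, likewise gives
$\norm{f+\eps g}_p=\norm f_p\big(1+\Re(\eps\int g/f\,d\gamma)\big)+o(|\eps|)$.
Now divide.
\end{proof}

\section{The first variation at a Gaussian}

\begin{lemma}\label{symmetry}
A radial Gaussian is a critical point if and only if $e^{-|y|^2/2}$ is one.
\end{lemma}

\begin{proof}
For $c\ne0$, $\lambda>0$, $\tau\in\R$ and $\xi,y_0\in\R^n$, let
$Sg(y)=c\,e^{i\xi\cdot y+i\tau|y|^2/2}g(\lambda(y-y_0))$.
Each $S$ is a linear bijection of $L^p$ and of the Schwartz class, and every
radial Gaussian is the image of $e^{-|y|^2/2}$ under some $S$. A change of
variables gives
\[
|ESg(x,t)|=|c|\lambda^{-n}
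\Big|Eg\Big(\frac{x-\xi+(t-\tau)y_0}{\lambda},\frac{t-\tau}{\lambda^2}\Big)\Big|.
\]
By \eqref{standing}, $S$ therefore multiplies both norms in $Q$ by
$|c|\lambda^{-n/p}$, so $Q\circ S=Q$.
\end{proof}

From now on $f(y)=e^{-|y|^2/2}$. Write $w=w(t)=(1+it)^{-1}$, so that
\begin{equation}\label{w}
|w|^2=\Re w=\frac1{1+t^2},\qquad (1+t^2)w^2=2w-1,\qquad itw=1-w .
\end{equation}
The Fourier transform of a Gaussian gives
\[
u(x,t)=(2\pi w)^{n/2}e^{-w|x|^2/2},\qquad
|u(x,t)|=(2\pi)^{n/2}(1+t^2)^{-n/4}e^{-|x|^2/(2(1+t^2))}.
\]
Hence $\norm{u_t}_q^r$ is a constant multiple of $(1+t^2)^{-\beta}$. This is
integrable since $\beta>\frac12$, and
\[
d\mu(t)=c_\beta(1+t^2)^{-\beta}\,dt
\]
for some $c_\beta>0$. The measures $\gamma$ and $\nu_t$ are centered normal
distributions, with covariances $p^{-1}I$ and $q^{-1}(1+t^2)I$ respectively.
Define
\[
g_\xi(y)=e^{i\xi\cdot y}f(y)\quad(\xi\in\R^n),\qquad
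m_k=\int_\R w^k\,d\mu,\qquad
\kappa=\frac{1/p-1/q}{1-2/q}.
\]

\begin{lemma}\label{test}
With $b=(\frac12-\frac1q)|\xi|^2$,
\[
\Lambda(g_\xi)=e^{-|\xi|^2/(2q)}\sum_{k=0}^\infty\frac{(-b)^k}{k!}\,(m_k-\kappa^k).
\]
\end{lemma}

\begin{proof}
We have $Eg_\xi(x,t)=u(x-\xi,t)$. Thus $Eg_\xi\in L^r_tL^q_x$ and
\[
Eg_\xi/u=e^{w\,x\cdot\xi-w|\xi|^2/2}.
\]
For $\zeta\in\C$, the mean of $e^{\zeta x\cdot\xi}$ under the centered normal
distribution with covariance $sI$ is $e^{s\zeta^2|\xi|^2/2}$. Therefore, by
\eqref{w},
\begin{align*}
\int\frac{Eg_\xi}u\,d\nu_t
&=\exp\Big(\frac{|\xi|^2}2\Big(\frac{2w-1}q-w\Big)\Big)=e^{-|\xi|^2/(2q)}e^{-bw},\\
\int\frac{g_\xi}f\,d\gamma
&=e^{-|\xi|^2/(2p)}=e^{-|\xi|^2/(2q)}e^{-b\kappa}.
\end{align*}
Subtract, and integrate with respect to $\mu$. The exponential series may be
integrated term by term because $|w|\le1$.
\end{proof}

\begin{lemma}\label{recurrence}
We have $m_0=1$ and, for every $k\ge0$,
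\[
m_{k+1}=\frac12\Big(1+\frac{\beta-1}{\beta+k}\Big)m_k .
\]
\end{lemma}

\begin{proof}
Since $w'=-iw^2$, the identities \eqref{w} give
\begin{align*}
i\frac{d}{dt}\Big[w^{k+1}(1+t^2)^{1-\beta}\Big]
&=\big[(k+1)(2w-1)+2(1-\beta)(1-w)\big]\,w^k(1+t^2)^{-\beta}\\
&=\big[2(\beta+k)w^{k+1}-(2\beta+k-1)w^k\big](1+t^2)^{-\beta}.
\end{align*}
The function being differentiated has modulus $(1+t^2)^{(1-k)/2-\beta}$, which
tends to $0$ as $|t|\to\infty$ because $\beta>\frac12$. Integrating over $\R$
gives $2(\beta+k)m_{k+1}=(2\beta+k-1)m_k$.
\end{proof}

\section{The case $p=2$}

Here $\beta=1$ and $\kappa=\frac12$. Lemma~\ref{recurrence} gives
$m_k=2^{-k}=\kappa^k$, so $\Lambda(g_\xi)=0$ for all $\xi$ by Lemma~\ref{test}.
By \eqref{bounded} and \eqref{strichartz}, $\Lambda$ is a bounded linear
functional on $L^2$, say $\Lambda(g)=\int gh\,dy$ with $h\in L^2$. The equations
$\Lambda(g_\xi)=0$ say that the integrable function $fh$ has zero Fourier
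transform. Since $f$ vanishes nowhere, $h=0$. By Proposition~\ref{EL} and
Lemma~\ref{symmetry}, all radial Gaussians are critical points. This proves
part (b) of Theorem~\ref{main} and the ``if'' assertion of part (a).

\section{The case $p\ne2$}

Suppose that some radial Gaussian is a critical point. By Lemma~\ref{symmetry}
so is $f$, and Proposition~\ref{EL} gives $\Lambda(g_\xi)=0$ for all $\xi$. The
$g_\xi$ are Schwartz functions, so this holds for either class of directions.
Since $q>2$, the parameter $b$ takes every value in $[0,\infty)$, and hence all
coefficients of the power series in Lemma~\ref{test} vanish. In particular
$m_1=\kappa$ and $m_2=\kappa^2$. As $m_1=1-\frac1{2\beta}\neq0$, it follows that
$m_1/m_0=m_2/m_1$. By Lemma~\ref{recurrence} this says
\[
\frac{\beta-1}{\beta}=\frac{\beta-1}{\beta+1}.
\]
Thus $\beta=1$, and $p=2$ by \eqref{betaone}. The proof of Theorem~\ref{main} is
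complete. \qed

\begin{remark}
The last argument does not use $r=q$. So for $p\ne2$, radial Gaussians also fail
to be critical points of every mixed-norm quotient $Q$ whose exponents satisfy
\eqref{standing}.
\end{remark}

\end{document}
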